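\documentclass[11pt]{article}
\title{Transversal-free entries and subhypercubes in Latin hypercubes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study entries of Latin hypercubes that lie in no transversal. Wanless and Webb proved that Latin squares with such an entry exist for every order other than $1$ and $3$. In higher dimensions, the examples known to us all have even order. We solve the existence problem in each even dimension $d\ge4$, apart from finitely many orders. For every odd $n\ge 4d-1$ we construct a $d$-dimensional Latin hypercube of order $n$ that has transversals, but has an entry in none of them. In particular, it cannot be partitioned into transversals. We also show that all transversals can be made to miss an entire subhypercube of order about $\sqrt{n/(3d)}$. The case of odd dimension remains open.
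\end{abstract}

\section{Introduction}

Transversals have been studied since Euler's work on orthogonal Latin squares~\cite{Euler}. They now appear under several names: as rainbow perfect matchings in graph theory, as complete mappings in algebra, as subcodes of maximum distance in coding theory, and as the nonzero terms of a multidimensional permanent.

A \emph{Latin hypercube} of dimension $d$ and order $n$ is a map $H:\ZZ_n^d\to\ZZ_n$ that becomes a bijection whenever all but one of its arguments are fixed. The case $d=2$ is a Latin square. A point $x\in\ZZ_n^d$ is a \emph{cell}, the value $H(x)$ is its \emph{symbol}, and the tuple $(x_1,\ldots,x_d,H(x))$ is an \emph{entry}. A \emph{partial transversal} is a set of entries, no two of which agree in any of the $d+1$ positions. It is a \emph{transversal} if it has $n$ entries. The basic example of a Latin hypercube is the \emph{cyclic hypercube} $x\mapsto x_1+\cdots+x_d$.

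One may ask whether a given hypercube has a transversal, whether it has one through each entry, and whether it can be partitioned into transversals. For a Latin square, such a partition is the same thing as an orthogonal mate. This paper concerns the simplest obstruction to a partition.

\begin{definition}[Confirmed bachelor]
An entry of a Latin hypercube is transversal-free if no transversal contains it. A Latin hypercube with a transversal-free entry is called a confirmed bachelor.
\end{definition}

For squares, the existence problem has a long history. Euler~\cite{Euler} observed that cyclic squares of even order have no transversals. Mann~\cite{Mann} found squares without an orthogonal mate for all orders $n\equiv1\pmod4$ with $n\ge5$. The orders $n\equiv3\pmod 4$ were settled some sixty years later, by Evans~\cite{Evans} and by Wanless and Webb~\cite{WW}, in the following strong form.

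\begin{theorem}[Wanless and Webb~\cite{WW}]\label{thm:WW}
There is a Latin square of order $n$ with a transversal-free entry if and only if $n\notin\{1,3\}$.
\end{theorem}

Egan and Wanless~\cite{EW} later produced squares of order $3m$, for odd $m\ge3$, with $m(m-1)$ transversal-free entries. See~\cite{CW,GW} for other squares whose transversals are heavily restricted. All such examples are atypical. Almost every Latin square can be partitioned into transversals~\cite{BM}, and the same holds for Latin hypercubes of any fixed dimension~\cite{Res}.

Euler's argument shows that the cyclic hypercube has no transversal when $n$ and $d$ are both even. No other parameters are expected to admit a hypercube without transversals.

\begin{conjecture}[Wanless~\cite{Wanless}]\label{conj:W}
Every Latin hypercube of odd order or odd dimension has a transversal.
\end{conjecture}

For $d=2$ this is Ryser's conjecture, towards which Montgomery~\cite{Montgomery} proved that every large Latin square has a partial transversal with $n-1$ entries. Conjecture~\ref{conj:W} is known in all dimensions for $n\le5$~\cite{Taranenko,PPV}.

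Much less is known about the analogue of Theorem~\ref{thm:WW}. Child and Wanless~\cite{CWrestricted} constructed hypercubes of even order and even dimension that have transversals and also have many transversal-free entries. To our knowledge, no confirmed bachelor of odd order was known in any dimension $d\ge3$. The following problem is the subject of this paper.

\begin{problem}\label{prob:main}
For which $d$ and $n$ is there a confirmed bachelor of dimension $d$ and order $n$? In particular, do confirmed bachelors of odd order exist in dimensions greater than two?
\end{problem}

The problem does not reduce to Theorem~\ref{thm:WW} in the obvious way. The usual method of raising the dimension turns a square $L$ into the hypercube $L(x_1,x_2)+x_3+\cdots+x_d$; see~\cite{CWperm}. When $n$ is odd and $d\ge3$, this hypercube has a transversal through every entry, whatever $L$ is (Proposition~\ref{prop:lift}).

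\subsection{Main results}

We identify an entry with its cell. An integer used as an index or a symbol stands for its residue modulo $n$, and $[a,b]$ denotes the set of residues of the integers $a,a+1,\ldots,b$. In a Latin square $L(x,y)$, we call $x$ the row and $y$ the column.

Our first theorem answers the second question of Problem~\ref{prob:main} in every even dimension.

\begin{theorem}\label{thm:entry}
Let $d\ge4$ be even, and let $n\ge4d-1$ be odd. Then there is a Latin hypercube of dimension $d$ and order $n$ that has both a transversal and a transversal-free entry.
\end{theorem}

Together with the cyclic hypercubes of even order and Theorem~\ref{thm:WW}, this gives the following.

\begin{corollary}
For every even $d\ge2$ and every $n\ge4d-2$, there is a confirmed bachelor of dimension $d$ and order $n$. In particular, there is a Latin hypercube with these parameters that cannot be partitioned into transversals.
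\end{corollary}

Our second theorem gives many transversal-free entries at once.

\begin{definition}
A subhypercube of order $N$ in $H$ is the restriction of $H$ to a set $S_1\times\cdots\times S_d$, with $|S_1|=\cdots=|S_d|=N$, on which $H$ takes exactly $N$ values.
\end{definition}

\begin{theorem}\label{thm:sub}
Let $d,N\ge2$ be even, and let $n>(3d-2)N(N-1)$ be odd. Then there is a Latin hypercube of dimension $d$ and order $n$ that has a transversal, and has a subhypercube of order $N$ all of whose entries are transversal-free.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item For odd $n\ge12d$, we may take $N$ to be the largest even integer not exceeding $\sqrt{n/(3d)}$. This gives at least $\bigl(\sqrt{n/(3d)}-2\bigr)^d$ transversal-free entries.
\item Some lower bound on $n$ is necessary. Every Latin hypercube of order $3$ can be obtained from the cyclic one by relabelling, and so has a transversal through each entry.
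\item Our results do not settle Problem~\ref{prob:main} for odd $d$, or for even $d\ge4$ and odd $n$ with $5\le n\le4d-3$.
\end{enumerate}
\end{remark}

\subsection{An overview of the proofs}

For a Latin hypercube $H$ of order $n$ and a set $P$ of its cells, define
\[
\sigma_H(P)=\sum_{x\in P}\bigl(H(x)-x_1-\cdots-x_d\bigr)\in\ZZ_n .
\]
If $P$ is a transversal, then each coordinate and the symbol run once through $\ZZ_n$, so $\sigma_H(P)=(1-d)\binom n2$. This proves the following standard fact, known as the Delta lemma; see~\cite{Evans,WW} for squares and~\cite{CWperm} for hypercubes.

\begin{lemma}\label{lem:delta}
Let $T$ be a transversal of a Latin hypercube $H$ of dimension $d$ and order $n$. Then $\sigma_H(T)=n/2$ if $n$ and $d$ are both even, and $\sigma_H(T)=0$ otherwise.
\end{lemma}

Euler's obstruction needs an element of order two, and $\ZZ_n$ has none when $n$ is odd. We get around this by making the transversals of a hypercube of order $n$ obey a second congruence, with a modulus $N$ that need not divide $n$. In the next theorem, $\ZZ_N$ is identified with the subset $[0,N-1]$ of $\ZZ_n$.

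\begin{theorem}\label{thm:transfer}
Let $d,N\ge2$, and let $Q$ be any Latin hypercube of dimension $d$ and order $N$. Suppose that $n>(3d-2)N(N-1)$ and that at least one of $n$ and $d$ is odd. Then there is a Latin hypercube $H$ of dimension $d$ and order $n$ that agrees with $Q$ on $B=[0,N-1]^d$ and has the following properties.
\begin{enumerate}[(a)]
\item Every transversal $T$ of $H$ satisfies $\sigma_Q(T\cap B)=0$ in $\ZZ_N$.
\item Some transversal of $H$ is disjoint from $B$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:sub} follows by taking $Q(x)=x_1+\cdots+x_d+1$. Indeed, then $\sigma_Q(P)=|P|\bmod N$ for every $P$. If $T$ is a transversal of $H$, then $T\cap B$ is a partial transversal of $Q$, and by (a) it has $0$ or $N$ entries. In the second case it would be a transversal of $Q$ with $\sigma_Q(T\cap B)=0$. This contradicts Lemma~\ref{lem:delta}, since $N$ and $d$ are even. Hence $T\cap B=\emptyset$.

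The hypercube in Theorem~\ref{thm:transfer} is built from a Latin square that contains the addition table of $\ZZ_N$. This square differs from the addition table of $\ZZ_n$ only in a few columns, and only by small multiples of $N$.

\begin{theorem}\label{thm:square}
Let $N\ge2$ and $n\ge5N-1$. There are a Latin square $L$ of order $n$ and a function $\delta:\ZZ_n^2\to\ZZ$ such that
\[
L(x,y)=x+y+N\delta(x,y)\quad\text{in $\ZZ_n$, for all $x,y\in\ZZ_n$,}
\]
and the following hold.
\begin{enumerate}[(a)]
\item For integers $0\le x,y<N$, we have $\delta(x,y)=-1$ if $x+y\ge N$, and $\delta(x,y)=0$ otherwise. Thus $L$ restricts to addition modulo $N$ on $[0,N-1]^2$.
\item For every integer $1\le y<N$ and every $x\in\ZZ_n$,
\[
0\le\delta(x,y-N)\le2,\qquad -1\le\delta(x,y)\le1,\qquad -2\le\delta(x,y+N)\le0 .
\]
The function $\delta$ vanishes outside these $3(N-1)$ columns.
\item We have $\delta(y+2N,y)=0$ for every $y\in\ZZ_n$.
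\end{enumerate}
\end{theorem}

We compose $d-1$ copies of $L$ and replace the resulting subhypercube by $Q$. A transversal meets each modified column once in each copy. Therefore the sum in Lemma~\ref{lem:delta} is represented by an integer of absolute value less than $n$. That integer must be zero, and we may then reduce it modulo $N$. Theorem~\ref{thm:entry} uses a variant of this construction with $N=2$, arranged to give a smaller bound on the sum.

\begin{remark}
The method of lifting the sum in Lemma~\ref{lem:delta} to the integers and bounding it is due to earlier work on squares; see~\cite{EW,CW,GW}. Subsquares of even order inside squares of odd order were already used by Mann~\cite{Mann}. Placing a given hypercube inside a composition of squares is a familiar step in embedding problems; compare Cruse~\cite{Cruse}. The new ingredient is the square of Theorem~\ref{thm:square}, which keeps both the size of the sum and its residue modulo $N$ under control in every dimension.
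\end{remark}

\subsection{Open problems and future work}

The main remaining case of Problem~\ref{prob:main} is that of odd dimension. By Theorem~\ref{thm:transfer}, a single example of the following kind would give confirmed bachelors of that dimension for all large orders.

\begin{problem}
Let $d\ge3$ be odd. Is there a Latin hypercube $Q$ of dimension $d$ with an entry that lies in no partial transversal $P$ satisfying $\sigma_Q(P)=0$?
\end{problem}

In our construction each new coordinate widens the range of the integer sum, so the order has to grow with the dimension. We do not know whether this is necessary.

\begin{problem}
Is there an odd $n$ for which confirmed bachelors of order $n$ exist in infinitely many dimensions?
\end{problem}

Finally, Theorem~\ref{thm:sub} gives about the square root of the total number of entries, whereas the squares in~\cite{EW} have a positive proportion of transversal-free entries.

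\begin{problem}
For fixed even $d\ge4$, how many transversal-free entries can a Latin hypercube of large odd order $n$ have?
\end{problem}

We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer} and Theorem~\ref{thm:entry} in Section~\ref{sec:entry}. Both proofs use Theorem~\ref{thm:square}, which is proved in Section~\ref{sec:square}. Section~\ref{sec:lift} shows that the usual method of raising the dimension produces no examples of odd order.

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

Given Latin squares $L_2,\ldots,L_d$ of order $n$ and a cell $x\in\ZZ_n^d$, define
\begin{equation}\label{eq:chain}
u_1(x)=x_1,\qquad u_j(x)=L_j\bigl(u_{j-1}(x),x_j\bigr)\quad(2\le j\le d),\qquad H_0(x)=u_d(x).
\end{equation}
As a function of any one coordinate, $H_0$ is a composition of bijections. Hence $H_0$ is a Latin hypercube. The next lemma is a form of an argument of Taranenko~\cite{Taranenko}, and we include its proof for completeness.

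\begin{lemma}\label{lem:chain}
If $d$ is even, let $D$ be a transversal of $L_2$. If $d$ is odd, let $D$ be the set of cells of $L_2$ that contain some fixed symbol. Then $H_0$ has a transversal $T$ such that $(x_1,x_2)\in D$ for all $x\in T$.
\end{lemma}

\begin{proof}
We extend the $n$ pairs in $D$ one coordinate at a time. After $j$ coordinates have been chosen, we require each of them to take $n$ distinct values. We also require $u_j$ to take $n$ distinct values if $d-j$ is even, and to be constant if $d-j$ is odd. These conditions hold for $j=2$.

If $u_j$ is constant, give $x_{j+1}$ any $n$ distinct values. Then $u_{j+1}$ runs through a row of $L_{j+1}$, and so takes $n$ distinct values. If $u_j$ takes $n$ distinct values, choose $x_{j+1}$ so that $L_{j+1}(u_j,x_{j+1})=0$. The chosen values are distinct, because $0$ occurs once in each column of $L_{j+1}$, and $u_{j+1}$ is constant. When $j=d$, the $n$ tuples form a transversal.
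\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Since $n>4N(N-1)$, we have $n\ge5N-1$. Let $L$ and $\delta$ be given by Theorem~\ref{thm:square}, and define $H_0$ by~\eqref{eq:chain} with $L_2=\cdots=L_d=L$. Put $S=[0,N-1]$, so that $B=S^d$. By Theorem~\ref{thm:square}(a), the restriction of $H_0$ to $B$ is the cyclic hypercube of order $N$. Define
\[
H(x)=\begin{cases}Q(x)&\text{if }x\in B,\\ H_0(x)&\text{otherwise.}\end{cases}
\]
A line of cells, obtained by fixing all but one coordinate, either misses $B$ or meets it in $N$ cells. On those $N$ cells, both $H_0$ and $Q$ take each value in $S$ exactly once. Hence $H$ is a Latin hypercube.

For $x\in B$, let $\eps(x)$ be the integer $Q(x)-H_0(x)$, where both symbols are read as integers between $0$ and $N-1$. For $x\notin B$, let $\eps(x)=0$. Define the integer
\begin{equation}\label{eq:Delta}
\Delta(x)=\eps(x)+N\sum_{j=2}^d\delta\bigl(u_{j-1}(x),x_j\bigr).
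\end{equation}
Let $T$ be a transversal of $H$, and put $E=\sum_{x\in T}\Delta(x)$.

\begin{claim}\label{claim:cong}
The residue of $E$ modulo $n$ is $\sigma_H(T)$, and its residue modulo $N$ is $\sigma_Q(T\cap B)$.
\end{claim}

\begin{claim}\label{claim:size}
We have $|E|\le(3d-2)N(N-1)$.
\end{claim}

We first deduce the theorem from these claims. One of $n$ and $d$ is odd, so Lemma~\ref{lem:delta} and Claim~\ref{claim:cong} show that $n$ divides $E$. Claim~\ref{claim:size} gives $|E|<n$, and therefore $E=0$. The second part of Claim~\ref{claim:cong} now yields (a).

For (b), it suffices to find a set $D$ as in Lemma~\ref{lem:chain} that is disjoint from $S^2$. The resulting transversal of $H_0$ then avoids $B$, so it is also a transversal of $H$. If $d$ is odd, let $D$ consist of the cells of $L$ that contain the symbol $N$. None of them is in $S^2$, since $L$ maps $S^2$ into $S$. If $d$ is even, then $n$ is odd, and we take
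\begin{equation}\label{eq:D}
D=\{(y+2N,y):y\in\ZZ_n\}.
\end{equation}
By Theorem~\ref{thm:square}(c), the symbols in these cells are the $n$ distinct elements $2y+2N$. So $D$ is a transversal of $L$. It avoids $S^2$ because $S$ and $S+2N$ are disjoint.

\begin{proof}[Proof of Claim~\ref{claim:cong}]
For $2\le j\le d$ we have $u_j=u_{j-1}+x_j+N\delta(u_{j-1},x_j)$ in $\ZZ_n$. Also $H(x)=u_d(x)+\eps(x)$ in $\ZZ_n$. Thus $H(x)-x_1-\cdots-x_d\equiv\Delta(x)\pmod n$ for every cell $x$, which proves the first assertion.

By~\eqref{eq:Delta}, we have $\Delta(x)\equiv\eps(x)\pmod N$. This is zero for $x\notin B$. For $x\in B$ it is $Q(x)-x_1-\cdots-x_d$ modulo $N$, because $H_0$ is addition modulo $N$ on $B$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:size}]
Fix $2\le j\le d$. As $x$ runs through $T$, the coordinate $x_j$ takes each value exactly once. By Theorem~\ref{thm:square}(b), the three columns $y-N$, $y$, $y+N$ together contribute between $-3$ and $3$ to the sum below, for each $1\le y<N$. The other columns contribute nothing. Hence
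\[
\Bigl|\sum_{x\in T}\delta\bigl(u_{j-1}(x),x_j\bigr)\Bigr|\le3(N-1).
\]
At most $N$ cells of $T$ lie in $B$, and $|\eps(x)|\le N-1$ for each of them. Therefore
\[
|E|\le N(N-1)+3(d-1)N(N-1)=(3d-2)N(N-1).\qedhere
\]
\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:entry}}\label{sec:entry}

Theorem~\ref{thm:sub} with $N=2$ already covers odd $n\ge6d-3$. To reach $4d-1$, we choose an entry that occupies one of the three modified columns in every square. We also reflect every second square, so that this entry contributes as little as possible to the sum.

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
As $n\ge15$, we may apply Theorem~\ref{thm:square} with $N=2$. The modified columns of $L$ are $-1$, $1$ and $3$. For $2\le j\le d$, set $a_j=(-1)^j$ and define
\[
\begin{array}{lll}
L_j(x,y)=L(x,y),&\delta_j(x,y)=\delta(x,y),&\text{if $j$ is even},\\[2pt]
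L_j(x,y)=1-L(1-x,-y),\quad&\delta_j(x,y)=-\delta(1-x,-y),\quad&\text{if $j$ is odd}.
\end{array}
\]
Each $L_j$ is a Latin square, and $L_j(x,y)=x+y+2\delta_j(x,y)$ in $\ZZ_n$. By Theorem~\ref{thm:square}(a),
\begin{equation}\label{eq:toggle}
L_j(u,0)=u\quad\text{and}\quad L_j(u,a_j)=1-u\qquad\text{for }u\in\{0,1\}.
\end{equation}
Define $H_0$ by~\eqref{eq:chain}, and let
\[
B=\{0,1\}\times\{0,a_2\}\times\cdots\times\{0,a_d\}.
\]
By~\eqref{eq:toggle}, if $x\in B$ then $H_0(x)$ is $0$ or $1$, according as $x$ has an even or an odd number of nonzero coordinates. So $B$ carries a subhypercube of order two. Let $H$ be the Latin hypercube obtained from $H_0$ by interchanging the symbols $0$ and $1$ on $B$.

Let $\eps(x)$ be the integer $1-2H_0(x)\in\{-1,1\}$ for $x\in B$, and let $\eps(x)=0$ otherwise. As in the proof of Claim~\ref{claim:cong}, the integer
\[
\Delta(x)=\eps(x)+2\sum_{j=2}^d\delta_j\bigl(u_{j-1}(x),x_j\bigr)
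\]
is congruent to $H(x)-x_1-\cdots-x_d$ modulo $n$.

We show that the cell $a=(0,a_2,\ldots,a_d)$ is transversal-free. Suppose that $T$ is a transversal of $H$ containing $a$.

\begin{claim}\label{claim:box}
We have $T\cap B=\{a\}$ and $\eps(a)=-1$.
\end{claim}

\begin{claim}\label{claim:two}
For each $2\le j\le d$, we have $\bigl|\sum_{x\in T}\delta_j(u_{j-1}(x),x_j)\bigr|\le2$.
\end{claim}

By these claims, $\sum_{x\in T}\Delta(x)$ is an odd integer whose absolute value is at most $1+4(d-1)<n$. It is therefore not divisible by $n$, contrary to Lemma~\ref{lem:delta}.

To see that $H$ has a transversal, apply Lemma~\ref{lem:chain} to the transversal~\eqref{eq:D} of $L_2=L$. Since $D$ avoids $\{0,1\}^2$, we obtain a transversal of $H_0$ that avoids $B$, and this is a transversal of $H$. We finish by proving the two claims.

\begin{proof}[Proof of Claim~\ref{claim:box}]
The cell $a$ has $d-1$ nonzero coordinates, and $d-1$ is odd. So $H_0(a)=1$, which gives $H(a)=0$ and $\eps(a)=-1$. The only cell of $B$ that differs from $a$ in every coordinate is $b=(1,0,\ldots,0)$. But $H_0(b)=1$, so $H(b)=0=H(a)$. Thus $b\notin T$.
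\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:two}]
By Theorem~\ref{thm:square}(b), the function $\delta_j$ vanishes outside the columns $-a_j$, $a_j$ and $3a_j$. Moreover, for every row $u$,
\[
0\le a_j\,\delta_j(u,-a_j)\le2,\qquad -2\le a_j\,\delta_j(u,3a_j)\le0.
\]
Exactly one cell of $T$ has $x_j=-a_j$, and exactly one has $x_j=3a_j$. Together they contribute between $-2$ and $2$.

The cell of $T$ with $x_j=a_j$ is $a$ itself. By~\eqref{eq:toggle}, $u_{j-1}(a)$ equals $0$ for even $j$ and $1$ for odd $j$. In either case $\delta_j(u_{j-1}(a),a_j)=\pm\delta(0,1)$, which is zero by Theorem~\ref{thm:square}(a).
\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{Latin squares with a cyclic subsquare}\label{sec:square}

We start from the addition table of $\ZZ_n$. For each integer $1\le y<N$, we permute the symbols in columns $y-N$, $y$, $y+N$ within each row. These $3(N-1)$ columns lie in $[1-N,2N-1]$ and are distinct, so different values of $y$ can be treated separately.

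\begin{proof}[Proof of Theorem~\ref{thm:square}]
Fix $1\le y<N$. Let $G_y$ be the bipartite graph between rows and symbols in which row $x$ is joined to the symbols
\[
x+y-N,\qquad x+y,\qquad x+y+N.
\]
These are distinct because $n>2N$, so $G_y$ is $3$-regular. Define
\[
\lambda(x)=\begin{cases}
x+y-N&\text{if }x\in[N-y,N-1],\\
x+y+N&\text{if }x\in[-y,-1],\\
x+y&\text{otherwise.}
\end{cases}
\]
This map is translation by $y$, followed by the disjoint transpositions that exchange $s$ and $s+N$ for $0\le s<y$. Hence $\lambda$ is a permutation of $\ZZ_n$, and it defines a perfect matching of $G_y$. Deleting this matching leaves a $2$-regular bipartite graph. That graph is a disjoint union of even cycles, so it splits into two perfect matchings $\mu$ and $\nu$, which we also regard as permutations.

If $x\in[N,n-N]$, then $\lambda(x)=x+y$, and so
\begin{equation}\label{eq:ordinary}
\{\mu(x),\nu(x)\}=\{x+y-N,\;x+y+N\}.
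\end{equation}
Since $n\ge5N-1$, the rows $y+N$, $y+2N$ and $y+3N$ all lie in $[N,n-N]$. Interchanging the names $\mu$ and $\nu$ if necessary, we may assume that
\[
\mu(y+N)=2y,\qquad \nu(y+N)=2y+2N.
\]
By~\eqref{eq:ordinary}, $\nu(y+3N)$ is $2y+2N$ or $2y+4N$. As $\nu$ is injective, it is $2y+4N$. Thus
\begin{equation}\label{eq:diag}
\mu(y+N)=2y,\qquad \lambda(y+2N)=2y+2N,\qquad \nu(y+3N)=2y+4N.
\end{equation}

Now set
\[
L(x,y-N)=\mu(x),\qquad L(x,y)=\lambda(x),\qquad L(x,y+N)=\nu(x)\qquad(x\in\ZZ_n).
\]
Do this for every $1\le y<N$, and put $L(x,z)=x+z$ in each remaining column $z$. Every column of $L$ is a permutation of $\ZZ_n$. In each row, the columns $y-N$, $y$, $y+N$ hold the same three symbols as in the addition table. So every row is a permutation as well, and $L$ is a Latin square.

For $i\in\{-1,0,1\}$, the symbol in cell $(x,y+iN)$ is $x+y+i'N$ for a unique $i'\in\{-1,0,1\}$. Define $\delta(x,y+iN)=i'-i$, and let $\delta=0$ in the remaining columns. Then $L(x,z)=x+z+N\delta(x,z)$ in every cell, and (b) holds. Part (a) follows from the definition of $\lambda$ and the fact that column $0$ is unmodified. Finally, \eqref{eq:diag} says that $L(z+2N,z)=2z+2N$ for $z\in\{y-N,y,y+N\}$, so that $i'=i$ in these three cells. This gives (c).
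\end{proof}

For example, when $N=2$ and $n=9$, the three modified columns are as follows.
\[
\begin{array}{c|ccccccccc}
x&0&1&2&3&4&5&6&7&8\\\hline
L(x,-1)&3&4&1&2&7&8&5&6&0\\
L(x,1)&1&0&3&4&5&6&7&8&2\\
L(x,3)&8&2&5&6&3&4&0&1&7
\end{array}
\]

\section{Hypercubes with no transversal-free entry}\label{sec:lift}

Our constructions use a modified square at every step of the composition. The following simple observation shows that it is not enough to modify the first square alone. Hypercubes of this form are studied in greater detail in~\cite{CWrestricted}.

\begin{proposition}\label{prop:lift}
Let $L$ be a Latin square of order $n$, let $d\ge3$, and suppose that $n$ or $d$ is odd. Then every entry of the hypercube $H(x)=L(x_1,x_2)+x_3+\cdots+x_d$ lies in a transversal.
\end{proposition}

\begin{proof}
Fix a cell $a$. Choose signs $c_3,\ldots,c_d\in\{-1,1\}$ whose sum $c$ is $1$ if $d$ is odd, and $2$ if $d$ is even. In both cases $c$ is a unit of $\ZZ_n$. For $t\in\ZZ_n$, define a cell $x(t)$ by
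\[
x_1(t)=a_1+t,\qquad L\bigl(x_1(t),x_2(t)\bigr)=L(a_1,a_2),\qquad x_j(t)=a_j+c_jt\quad(3\le j\le d).
\]
Each coordinate of $x(t)$ is a bijective function of $t$, and so is the symbol $H(x(t))=H(a)+ct$. These $n$ cells therefore form a transversal, and it contains $x(0)=a$.
\end{proof}

\end{document}
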